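\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Hl}{\mathsf{H}}
\newcommand{\LV}{\mbox{\L}V}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\ls}{\mathtt{s}}
\newcommand{\lt}{\mathtt{t}}

\begin{document}

\title{Maximality and strong maximality between finite matrix logics: exact criteria and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coniglio, Esteva, Gispert and Godo gave sufficient conditions for a finite matrix logic $L_1$ to be maximal w.r.t.\ another one $L_2$, and asked for a counterpart for strong maximality. In this paper both notions are studied for arbitrary finite matrices. For maximality we give a necessary and sufficient condition, and we prove that deciding it is 2EXPTIME-complete. For strong maximality we give decidable necessary and sufficient conditions when the two logics have different theorems, and also when $L_2$ is finitely axiomatizable, in particular when it is two-valued. Finally, we show that no such condition exists in general: strong maximality is $\Pi^0_1$-complete. This holds even if $L_2$ is a fixed three-valued logic, the two given matrices differ by one truth-value, and all the hypotheses of Coniglio et al.\ are satisfied.
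\end{abstract}

\section{Introduction}

This paper deals with two ways in which a propositional logic $L_1$ can lie immediately below a stronger logic $L_2$. It is \emph{maximal} w.r.t.\ $L_2$ if adding to it any missing theorem of $L_2$ produces $L_2$, and \emph{strongly maximal} if the same happens for any missing rule. Properties of this kind serve as criteria for choosing among paraconsistent logics, see \cite{AAZ}.

Coniglio, Esteva, Gispert and Godo \cite[Theorem~1]{CEGG} unified many maximality proofs by means of a sufficient condition on a pair of finite matrices. Their theorem is still applied in its original form \cite{CGF,CO}, and we know of no later generalization. They also characterized strong maximality among {\L}ukasiewicz logics with order filters, and in \cite[Section~7]{CEGG} they asked for a version of their general theorem guaranteeing strong maximality. Older work suggests that this is harder: a finite matrix logic has finitely many axiomatic extensions, but it may have infinitely many extensions by rules \cite{Tok}, even a continuum \cite{Dzi}.

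Here we determine how far such general theorems can go. For maximality all the hypotheses can be removed: there is an exact criterion, with a short proof, and the decision problem is 2EXPTIME-complete. For strong maximality there is a decidable exact criterion whenever $L_2$ has more theorems than $L_1$. In the setting of \cite{CEGG} it amounts to the existence of one more formula in one variable, which answers the question above. Strong maximality w.r.t.\ any two-valued logic, such as classical logic {\sf CPL}, is decidable too.

Our main result is that strong maximality w.r.t.\ a certain three-valued logic is undecidable, even for pairs satisfying the hypotheses of \cite[Theorem~1]{CEGG}. The closest undecidability results we know concern the finite basis problem for finite algebras \cite{McK} and the equivalence of finite non-deterministic matrices \cite{CFM}. Neither is used here. We reduce from the universality problem for context-free grammars, an idea borrowed from Shmueli's work on Datalog \cite{Shm}.

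Section~\ref{max} treats maximality, and Section~\ref{strong} the decidable cases of strong maximality. Undecidability is proved in Section~\ref{undec}. Section~\ref{concl} lists some remaining questions.

\section{Maximality and submatrices}\label{max}

Signatures are finite, and logics are structural consequence relations, ordered by inclusion. We write $L=\langle\A,F\rangle$ for the logic of a matrix; it is finitary if $\A$ is finite \cite{Woj}. The set of theorems of $L$ is $\Th(L)$. A \emph{theory} is a set of formulas closed under $\vdash_L$, and a \emph{model} of a set of formulas is an evaluation designating all its members. A \emph{rule} $\Gamma/\psi$ has a finite, possibly empty, set of premises. The least extension of $L$ in which a rule $\rho$ is valid is denoted by $L+\rho$. Its theories are the theories of $L$ closed under all substitution instances of $\rho$.

\begin{definition}
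Let $L_1\subsetneq L_2$. Then $L_1$ is \emph{maximal} w.r.t.\ $L_2$ if $L_1+\varphi=L_2$ for every $\varphi\in\Th(L_2)\setminus\Th(L_1)$. It is \emph{strongly maximal} w.r.t.\ $L_2$ if $L_1+\rho=L_2$ for every rule $\rho$ valid in $L_2$ and not in $L_1$.
\end{definition}

Throughout the paper, $L_1=\langle\A_1,F_1\rangle$ and $L_2=\langle\A_2,F_2\rangle$ are finite matrix logics with $L_1\subsetneq L_2$. In decision problems they are given by their tables. For a subalgebra $\B$ of $\A_1$ let $L_\B=\langle\B,F_1\cap B\rangle$; clearly $L_1\subseteq L_\B$. Theorem~1 of \cite{CEGG} states that $L_1$ is maximal w.r.t.\ $L_2$ under the following conditions:
\begin{itemize}
\item[(C1)] $\A_2$ is a subalgebra of $\A_1$, $F_2=F_1\cap A_2$, and $\A_2$ has a subalgebra $\{0,1\}$ with $0\notin F_1$ and $1\in F_1$;
\item[(C2)] the constant functions $0$ and $1$ are definable in $\A_1$;
\item[(C3)] for all $a\in A_1\setminus A_2$ and $b\in A_1\setminus\{0,1\}$ there is a formula $\alpha(p)$ with $\alpha(a)=b$.
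\end{itemize}

The next criterion assumes none of them. It rests on the description of axiomatic extensions by submatrices, which is folklore in the theory of matrix logics.

\begin{theorem}\label{crit}
$L_1$ is maximal w.r.t.\ $L_2$ iff every subalgebra $\B$ of $\A_1$ satisfies
$$L_2\subseteq L_\B\qquad\mbox{or}\qquad \Th(L_\B)\cap\Th(L_2)=\Th(L_1).$$
\end{theorem}
\begin{proof}
An evaluation in $\A_1$ is a model of all the instances of $\varphi$ iff $\varphi\in\Th(L_\B)$, where $\B$ is its image. Hence
$$L_1+\varphi=\bigcap\{L_\B \ : \ \varphi\in\Th(L_\B)\}.$$
If $\varphi\in\Th(L_2)$ then $L_1+\varphi\subseteq L_2$, so equality holds iff $L_2\subseteq L_\B$ whenever $\varphi\in\Th(L_\B)$. Thus maximality fails iff there are $\B$ with $L_2\not\subseteq L_\B$ and a formula in $\Th(L_\B)\cap\Th(L_2)$ outside $\Th(L_1)$.
\end{proof}

Conditions (C1)--(C3) imply the following one:
\begin{itemize}
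\item[(G)] $\A_2$ is a subalgebra of $\A_1$, $F_2=F_1\cap A_2$, and each element of $A_1\setminus A_2$ generates $\A_1$.
\end{itemize}

\begin{corollary}\label{G}
If {\rm (G)} holds then $L_1$ is maximal w.r.t.\ $L_2$.
\end{corollary}
\begin{proof}
Every proper subalgebra $\B$ of $\A_1$ is contained in $\A_2$, so $L_2\subseteq L_\B$. For $\B=\A_1$ the second alternative of Theorem~\ref{crit} holds.
\end{proof}

\begin{example}\label{luk}
(1) Every proper subalgebra of the $(n+1)$-element G\"odel chain embeds in the $n$-element one. So Theorem~\ref{crit} gives the known maximality of $G_{n+1}$ w.r.t.\ $G_n$, although (G) fails for $n\geq3$.

(2) Let $\LV_{n+1}=\{0,1/n,\dots,1\}$ carry the {\L}ukasiewicz operations, and let $F$ be any subset with $1\in F$ and $0\notin F$. Let $L_1$ be the resulting logic, and $L_2$ that of the submatrix on $\LV_{m+1}$, where $m$ is a proper divisor of $n$. Then $L_1$ is maximal w.r.t.\ $L_2$ iff $n=q^k$ and $m=q^{k-1}$ for a prime $q$. For order filters this is in \cite{CEGG}.

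Indeed, the arithmetical condition says that all proper divisors of $n$ divide $m$, and then (G) holds. Suppose that a proper divisor $d$ of $n$ does not divide $m$. By McNaughton's theorem, the characteristic function of any $X\subseteq\LV_{n+1}$ is given by a formula $\chi_X(p)$. For $X=\LV_{m+1}$ we get a theorem of $L_2$ which fails in $\LV_{d+1}$. For $X=\LV_{m+1}\cup\LV_{d+1}$ we get a formula valid in both submatrices which fails at $1/n$. So $\LV_{d+1}$ violates both alternatives. \hfill$\blacksquare$
\end{example}

To make the criterion effective we use finite free algebras, a method going back to Kalicki \cite{Kal}. Let $n=|A_1|$, and let $\Phi$ contain one formula in $p_1,\dots,p_n$ for each $n$-ary term function of $\A_1$. For each subalgebra $\B$ fix an evaluation $e_\B$ in $\B$ mapping $\{p_1,\dots,p_n\}$ onto $B$, and put $\Gamma_\B=\{\gamma\in\Phi : e_\B(\gamma)\in F_1\}$. The \emph{test rules} of $\B$ are the rules $\Gamma_\B/\psi$ with $\psi\in\Phi\setminus\Gamma_\B$. All of them fail in $L_\B$.

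\begin{lemma}\label{test}
Let $L$ be an extension of $L_1$.
\begin{itemize}
\item[(i)] $L\not\subseteq L_\B$ iff some test rule of $\B$ is valid in $L$.
\item[(ii)] $\Th(L)\neq\Th(L_1)$ iff some member of $\Phi$ lies in $\Th(L)\setminus\Th(L_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The `if' parts are clear. Suppose that $\Gamma\vdash_L\varphi$ and that an evaluation $e$ in $\B$ is a model of $\Gamma$ but not of $\varphi$. Choose a substitution $\sigma$ with $\sigma(p)\in\{p_1,\dots,p_n\}$ and $e_\B(\sigma(p))=e(p)$ for each variable $p$. Formulas with the same term function are interderivable in $L_1$. The members of $\sigma[\Gamma]$ have their representatives in $\Gamma_\B$, while the representative $\psi$ of $\sigma(\varphi)$ is not in $\Gamma_\B$. Hence $\Gamma_\B\vdash_L\psi$, proving (i). If $\Gamma=\emptyset$ and $\B=\A_1$ then $\psi\in\Th(L)\setminus\Th(L_1)$, proving (ii).
\end{proof}

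\begin{theorem}\label{complexity}
Deciding whether $L_1$ is maximal w.r.t.\ $L_2$ is {\rm 2EXPTIME}-complete. It remains so for a fixed two-element matrix $L_2$ and inputs with $\Th(L_1)\neq\Th(L_2)$.
\end{theorem}
\begin{proof}
There are at most $2^n$ subalgebras, and $|\Phi|\leq n^{n^n}$. Generate the term functions of $\A_1$ from the projections, storing with each new one the table in $\A_2$ of the formula that produced it. This takes doubly exponential time. By Lemma~\ref{test}, applied to $L_2$ and to $L_\B\cap L_2$, these tables suffice to check Theorem~\ref{crit}.

For hardness we use Kozik's theorem \cite{Koz}: there is a finite algebra $\mathbf K$, of finite signature $\Omega$, such that it is 2EXPTIME-complete to decide whether a finite algebra $\mathbf D$ satisfies all the identities of $\mathbf K$. Replacing constants by constant unary operations, we may assume that $\Omega$ has no nullary symbols. Add a constant $\bot$, unary symbols $d$ and $c_a$ ($a\in K$), and a ternary symbol $E$. Let $A_1$ be the disjoint union of $K$, $D$ and $\{0,1,g,g'\}$, with $F_1=A_1\setminus\{0\}$. The operations are as follows:
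\begin{itemize}
\item those of $\Omega$ act as given on tuples from $K$ and on tuples from $D$;
\item $\bot=0$, $d(g)=d(g')=g$ and $c_a(g)=c_a(g')=a$;
\item $E(g,x,y)=E(g',x,y)=0$ for distinct $x,y\in K$, and $E(g',x,y)=0$ for distinct $x,y\in D$;
\item all other values are $1$.
\end{itemize}
Let $L_2$ be given by the submatrix on $\{0,1\}$, which does not depend on $\mathbf D$.

A subalgebra omitting $g$ and $g'$ defines $L_2$, since sending its nonzero elements to $1$ is a homomorphism onto $\A_2$. Every other subalgebra contains the subalgebra $\mathbf C$ on $K\cup\{0,1,g\}$, in which the theorem $E(p_1,p_2,p_3)$ of $L_2$ fails. Also $\Th(L_{\mathbf C})\subseteq\Th(L_2)$. By Theorem~\ref{crit}, $L_1$ is maximal w.r.t.\ $L_2$ iff $\Th(L_{\mathbf C})=\Th(L_1)$.

If an identity $s\approx t$ holds in $\mathbf K$ but not in $\mathbf D$, then $E(p,s,t)$, with $p$ a new variable, lies in $\Th(L_{\mathbf C})\setminus\Th(L_1)$. Conversely, assume that $\mathbf D$ satisfies the identities of $\mathbf K$, and let $e(\varphi)=0$ in $\A_1$. We show that $\varphi$ fails in $\mathbf C$. This is clear for variables and $\bot$, so let $\varphi=E(\chi,s,t)$.

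Suppose that $e(s),e(t)\in K$. Change the values of the variables by the map $\pi$ which sends $g'$ to $g$, sends $D$ to $1$ and fixes $C$. By induction, a formula with old value $x\in K\cup\{g,g'\}$ has new value $\pi(x)$. So $\varphi$ still has value $0$.

Suppose that $e(s),e(t)\in D$. Then $\chi$ is a variable with value $g'$, and $s,t$ are $\Omega$-terms not containing it. The identity $s\approx t$ fails in $\mathbf D$, hence in $\mathbf K$. Giving $\chi$ the value $g$, we refute $\varphi$ in $\mathbf C$.
\end{proof}

\section{On strong maximality and admissible rules}\label{strong}

Call a rule \emph{critical} if it is a test rule of $\A_1$ which is valid in $L_2$. The critical rules form a finite computable set. Recall that $\Gamma/\psi$ is \emph{admissible} in $L_1$ if $\sigma[\Gamma]\subseteq\Th(L_1)$ implies $\sigma(\psi)\in\Th(L_1)$ for every substitution $\sigma$. Equivalently, adding the rule to $L_1$ creates no new theorems. The next lemma is standard (cf.\ \cite{MR} for admissibility).

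\begin{lemma}\label{dec}
Given $L_1$ and rules $\rho,\rho'$, one can decide whether $\rho$ is admissible in $L_1$, and whether $\rho'$ is valid in $L_1+\rho$.
\end{lemma}
\begin{proof}
If some substitution refutes admissibility then, identifying variables as in Lemma~\ref{test}, so does one with values in $\Phi$. Now let $\rho'$ have its variables among $p_1,\dots,p_k$, with $k\geq1$. Replacing all other variables by $p_1$ preserves derivations of $\rho'$. So it is enough to close the term functions of its premises under $\vdash_{L_1}$ and $\rho$, inside the finite set of $k$-ary term functions of $\A_1$.
\end{proof}

\begin{theorem}\label{strongcrit}
$L_1$ is strongly maximal w.r.t.\ $L_2$ iff $L_1+\rho=L_2$ for every critical rule $\rho$. If $\Th(L_1)\neq\Th(L_2)$, this holds iff $L_1$ is maximal w.r.t.\ $L_2$ and no critical rule is admissible in $L_1$.
\end{theorem}
\begin{proof}
Critical rules fail in $L_1$, and by Lemma~\ref{test} each logic $L$ with $L_1\subsetneq L\subseteq L_2$ validates one of them. This gives the first claim.

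Assume that the theorems differ. Strong maximality implies maximality, and $L_1+\rho=L_2$ implies that $\rho$ is not admissible. Conversely, if a critical rule $\rho$ is not admissible, then $L_1+\rho$ has a theorem in $\Th(L_2)\setminus\Th(L_1)$. So maximality gives $L_1+\rho=L_2$.
\end{proof}

\begin{corollary}\label{decidable}
Strong maximality is a $\Pi^0_1$ property of the pair of matrices. It is decidable for pairs with $\Th(L_1)\neq\Th(L_2)$. It is also decidable for each fixed finitely axiomatizable $L_2$, and hence for each fixed two-valued $L_2$.
\end{corollary}
\begin{proof}
The equality $L_1+\rho=L_2$ says that every rule valid in $L_2$ is valid in $L_1+\rho$. If $L_2$ is finitely axiomatizable, only finitely many rules have to be checked. Now use Lemma~\ref{dec} and Theorems~\ref{complexity} and~\ref{strongcrit}. Finally, the consequence relation of every two-element matrix of finite signature is finitely axiomatizable \cite{Rau,HR}.
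\end{proof}

Under (G), and so under (C1)--(C3), the criterion becomes very concrete.

\begin{corollary}\label{C4}
Assume {\rm (G)}, and consider the condition
\begin{itemize}
\item[{\rm (C4)}] there are $a\in A_1\setminus A_2$ and a formula $\delta(p)$ such that, for every formula $\gamma(p)$, $\gamma(a)\in F_1$ iff $\gamma(\delta(p))\in\Th(L_1)$.
\end{itemize}
If $\Th(L_1)\neq\Th(L_2)$, then $L_1$ is strongly maximal w.r.t.\ $L_2$ iff {\rm (C4)} holds.
\end{corollary}
\begin{proof}
Given $a\notin A_2$ and an evaluation $e$, condition (G) provides a substitution $\tau_e$ sending each variable $q$ to a formula in $p$ whose value at $a$ is $e(q)$.

`If' part: Let a rule fail under $e$. Apply $\tau_e$ and then replace $p$ by $\delta(p)$. By (C4), the premises become theorems and the conclusion does not. So no critical rule is admissible, and Corollary~\ref{G} and Theorem~\ref{strongcrit} apply.

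`Only if' part: Let $P(x)=\{\gamma(p) : \gamma(x)\in F_1\}$. Among the elements outside $A_2$, choose $a$ with $P(a)$ maximal under inclusion. Applying a suitable $\tau_e$ to a member of $\Th(L_2)\setminus\Th(L_1)$, we get $\psi(p)\in\Th(L_2)\setminus P(a)$. Up to equality of term functions, $P(a)/\psi$ is a finite rule. It is valid in $L_2$ but not in $L_1$, so by strong maximality it is not admissible. Hence there are a formula $\delta_0$ and an evaluation $e'$ such that $\gamma(\delta_0)\in\Th(L_1)$ for all $\gamma\in P(a)$, and $e'(\psi(\delta_0))\notin F_1$. Put $\delta=\tau_{e'}(\delta_0)$ and $b=\delta(a)$. Then $\psi(b)\notin F_1$, so $b\notin A_2$. Moreover
$$P(a)\subseteq\{\gamma(p) \ : \ \gamma(\delta)\in\Th(L_1)\}\subseteq P(b),$$
and both inclusions are equalities by the choice of $a$.
\end{proof}

\begin{example}
For $G_3$ and {\sf CPL}, condition (C4) holds with $a=1/2$ and $\delta=p\vee\neg p$. Indeed, $\delta$ has range $\{1/2,1\}$, and $\gamma(1/2)=1$ implies $\gamma(1)=1$ because $\neg\neg$ is an endomorphism. On the other hand, no pair of Example~\ref{luk}(2) is strongly maximal. For $X=\LV_{n+1}\setminus\LV_{m+1}$, the rule $\chi_X(p)/\neg(p\to p)$ is valid in $L_2$, and it is admissible but not valid in $L_1$. \hfill$\blacksquare$
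\end{example}

\section{Context-free languages and the undecidability of strong maximality}\label{undec}

Consider the signature with constants $\top,\bot$, binary connectives $\wedge,\tr$ and a 4-ary connective $r$.

\begin{definition}
$\Hl$ is the logic of the matrix with domain $\{-1,0,1\}$ and designated set $\{-1,1\}$ in which $\top=1$, $\bot=0$, and the other connectives take values in $\{0,1\}$ according to
$$\begin{array}{rcl}
x\wedge y=1 &\mbox{iff}& x\neq0\mbox{ and }y\neq0,\\
x\tr y=1 &\mbox{iff}& x=1\mbox{ and }y\neq0,\\
r(x,y,z,w)=1 &\mbox{iff}& xyz=1\mbox{ and }w\neq0.
\end{array}$$
We abbreviate $r(\varphi,\psi,\chi,\top)$ by $r(\varphi,\psi,\chi)$.
\end{definition}

\begin{theorem}\label{main}
Deciding whether $L_1$ is strongly maximal w.r.t.\ $L_2$ is $\Pi^0_1$-complete. It remains so for pairs such that {\rm (C1)--(C3)} hold, $A_1\setminus A_2$ has one element, and the consequence relation of $L_2$ is $\Hl$.
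\end{theorem}

The idea is as follows. Some inferences of $\Hl$ hold only because the premises link two variables by a long path. The truth-values of $L_1$ carry letters, so that such a path spells a word, and one extra value blocks the inference. A single rule unblocks it, provided that some formula parses that word in a given grammar.

\subsection{Preliminaries}

It is $\Pi^0_1$-complete to decide whether a context-free grammar generates all the words over a two-letter alphabet. For this fact, for Chomsky normal form and for the effective closure properties used below, see \cite{HU}. We need a version which is insensitive to pauses and backtracking. Let $\Sigma=\{\ls,\lt,\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$.

\begin{lemma}\label{words}
From a context-free grammar for $\Lambda\subseteq\{\mathtt a,\mathtt b\}^*$ one can compute a context-free grammar for a language $W\subseteq\ls\Sigma^*\lt$ such that:
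\begin{itemize}
\item[(i)] if $\Lambda=\{\mathtt a,\mathtt b\}^*$, then $W=\ls\Sigma^*\lt$;
\item[(ii)] otherwise, there is a word $w_0\cdots w_n$, with $n\geq3$, in which $\ls$ occurs exactly at $0$ and $\lt$ exactly at $n$, such that $w_{i_0}\cdots w_{i_l}\notin W$ for every sequence $i_0,\dots,i_l$ in $\{0,\dots,n\}$ whose consecutive terms differ by at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Rewrite words by the rules $xx\to x$ and $xyx\to x$, where $x,y$ are letters. This preserves the first and last letters. Every word has a unique irreducible form: read as a walk with pauses in the complete graph on $\Sigma$, it rewrites to the unique reduced walk in its homotopy class. For $x_1,\dots,x_k\in\{\mathtt a,\mathtt b\}$ put
$$\kappa(x_1\cdots x_k)=\ls\,\mathtt{cd}\,x_1\,\mathtt{cd}\cdots x_k\,\mathtt{cd}\,\lt.$$
The map $\kappa$ is injective and its values are irreducible. Let $W_0$ be the union of $\kappa[\Lambda]$ and the regular set of irreducible words of $\ls\Sigma^*\lt$ outside the range of $\kappa$. Let $W$ be the set of words whose irreducible form is in $W_0$. It is obtained from the context-free language $W_0$ by substituting for each letter $x$ the language generated from $X_x$ by the productions $X_y\to y\mid X_yX_y\mid X_yX_zX_y$ ($y,z\in\Sigma$). So $W$ is effectively context-free, and (i) is clear.

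For (ii) take $w_0\cdots w_n=\kappa(u)$ with $u\notin\Lambda$. If $w_{i_0}\cdots w_{i_l}\in W$, then $i_0=0$ and $i_l=n$. The same rules, applied to indices, rewrite $i_0,\dots,i_l$ to $0,1,\dots,n$. Hence $w_{i_0}\cdots w_{i_l}$ rewrites to $\kappa(u)\notin W_0$, a contradiction.
\end{proof}

\subsection{The matrices associated to a grammar}

Fix a grammar for $W$ in Chomsky normal form, with set of nonterminals $N$ and start symbol $S$. For $U,U'\subseteq N$ let
$$U\circ U'=\{X : X\to YZ\mbox{ is a production},\ Y\in U,\ Z\in U'\}\cup\big(\{S\}\cap(U\cup U')\big).$$
The set $A_1$ consists of:
\begin{itemize}
\item the value $0$, which is the only one not in $F_1$;
\item the \emph{negative} values $(\ell,i)$, with $\ell\in\Sigma\setminus\{\ls\}$ and $i\in\{0,1\}$, and one more negative value $\star=(\ls,1)$; the first component is the \emph{letter} of the value;
\item the \emph{positive} values, namely the \emph{segments} $[i,U,j]$, with $i,j\in\{0,1\}$ and $U\subseteq N$, and one more value $\iota$.
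\end{itemize}
Let $\sg:A_1\to\{-1,0,1\}$ be the corresponding sign, and write $1$ for $[0,\emptyset,0]$. A value is \emph{accepting} if it is a segment $[i,U,j]$ with $S\in U$. For $x=(\ell,i)$ negative, let $\mu(x)=i$ and let $U(x)$ be the set of $X\in N$ with a production $X\to\ell$. For $x$ positive, let $\mu(x)=0$ and $U(x)=\emptyset$. A triple of values is \emph{blocked} if it contains both $\star$ and a value with letter $\lt$. Finally, enumerate $A_1$ without repetitions as $k_0,\dots,k_m$, with $k_0=1$ and $k_m=0$.

In $\A_1$ we put $\top=1$ and $\bot=0$, and we make $0$ \emph{absorbing}: an operation returns $0$ whenever one of its arguments is $0$. On nonzero arguments,
$$x\wedge y=\begin{cases}[i,U\circ U',j']&\mbox{if $x=[i,U,j]$ and $y=[j,U',j']$,}\\ \iota&\mbox{otherwise;}\end{cases}$$
$$x\tr y=\begin{cases}1&\mbox{if $x$ is positive,}\\ k_{j+1}&\mbox{if $x=\star$ and $y=k_j$,}\\ 0&\mbox{otherwise.}\end{cases}$$
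Further, $r(x,y,z,w)=0$ if $\sg(x)\sg(y)\sg(z)=-1$. If this product is $1$, then
$$r(x,y,z,w)=\begin{cases}[\mu(x),U(x),\mu(y)]&\mbox{if $(x,y,z)$ is not blocked,}\\ \star&\mbox{if it is blocked and $w$ is accepting,}\\ 0&\mbox{otherwise.}\end{cases}$$

The set $A_2=A_1\setminus\{\star\}$ is a subalgebra; let $F_2=F_1\cap A_2$. The sign is a homomorphism from $\A_2$ onto the algebra of $\Hl$ which preserves and reflects designation. Hence $L_2=\Hl$.

Define $\alpha_0(p)=\top$ and $\alpha_{j+1}(p)=p\tr\alpha_j(p)$ for $j<m$. Then $\alpha_j(\star)=k_j$, and $\alpha_j(x)=1$ for positive $x$. For all other $x$ and $j\geq1$ we have $\alpha_j(x)=0$. Since $\{0,1\}$ is a subalgebra, (C1)--(C3) hold. Consider the rule
$$(\rho)\quad\frac{\alpha_1(p)}{\alpha_m(p)}\ .$$
Its premise is designated iff $p$ is positive or $\star$, and its conclusion is designated iff $p$ is positive. So $\rho$ is valid in $L_2$ but not in $L_1$.

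\begin{lemma}\label{least}
$L_1$ is strongly maximal w.r.t.\ $\Hl$ iff $L_1+\rho=\Hl$.
\end{lemma}
\begin{proof}
It suffices to derive $\rho$ over $L_1$ from any rule $\Gamma/\psi$ which fails in $L_1$, say under $e$. As $0$ is absorbing, $\bot$ does not occur in $\Gamma$. So the evaluation giving all variables the value $1$ is a model of $\Gamma$. Put $\sigma(q)=\alpha_j(p)$ when $e(q)=k_j$. The formulas $\sigma(q)$ have value $1$ when $p$ is positive, and value $e(q)$ when $p$ is $\star$. Therefore $\alpha_1(p)\vdash_{L_1}\sigma(\gamma)$ for all $\gamma\in\Gamma$, and $\alpha_1(p),\sigma(\psi)\vdash_{L_1}\alpha_m(p)$.
\end{proof}

\subsection{Strong maximality with respect to $\Hl$}

\begin{proposition}\label{yes}
If $W=\ls\Sigma^*\lt$, then $L_1+\rho=\Hl$.
\end{proposition}
\begin{proof}
Let $T$ be the theory of $L_1+\rho$ generated by a finite set $\Gamma$. As $\Hl$ is finitary, it suffices to show that $T$ is a theory of $\Hl$. Let $V$ be the set of models of $T$ in $\A_1$, so that $\chi\in T$ iff $v(\chi)\neq0$ for all $v\in V$. We may assume that $V\neq\emptyset$. Then $\bot\notin T$. Since $0$ is absorbing, $T$ is closed under subformulas. Closure under $\rho$ means:
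\begin{itemize}
\item[$(*)$] a formula whose values on $V$ are all positive or $\star$ takes only positive values on $V$.
\end{itemize}

\begin{description}
\item[Fact 1:] Every member of $T$ which is not a variable takes only positive values on $V$. If $\varphi_1\tr\varphi_2\in T$, the same holds for $\varphi_1$.
\end{description}
\emph{Proof:} The nonzero values of $\top$, $\wedge$ and $r$ are positive or $\star$, so $(*)$ applies. If $\varphi_1\tr\varphi_2\in T$ then $(*)$ applies to $\varphi_1$, and so $\varphi_1\tr\varphi_2$ has value $1$ throughout $V$.

\medskip
In particular, if $r(\varphi_1,\varphi_2,\varphi_3,\varphi_4)\in T$, then no $v\in V$ sends $(\varphi_1,\varphi_2,\varphi_3)$ to a blocked triple. So $T$ contains $r(\varphi_1,\varphi_2,\varphi_3)$ and all its variants with the three arguments permuted.

For $v\in V$ let $h_v$ be the evaluation for $\Hl$ with $h_v(p)=\sg(v(p))$ for all variables $p$. By Fact~1 and induction, $h_v(\chi)=\sg(v(\chi))$ for all $\chi\in T$. Thus $h_v$ is a model of $T$. It follows that if $T\vdash_\Hl\chi$, then every variable of $\chi$ occurs in $\Gamma$. Indeed, $\Gamma\vdash_\Hl\chi$, and any other variable can be given the value $0$ in a model of $\Gamma$.

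\begin{description}
\item[Fact 2:] Let $\chi_1,\dots,\chi_4\in T$ and $T\vdash_\Hl r(\chi_1,\chi_2,\chi_3,\chi_4)$. Suppose that $v\in V$ sends $(\chi_1,\chi_2,\chi_3)$ to a blocked triple. Then there is $\theta_v\in T$ such that $v(\theta_v)$ is accepting and all values of $\theta_v$ on $V$ have the form $[0,U,0]$.
\end{description}
\emph{Proof:} Since $h_v$ is a model of $T$, exactly two of $v(\chi_1),v(\chi_2),v(\chi_3)$ are negative. The corresponding formulas are variables $x,x'$, where $v(x)=\star$ and $v(x')$ has letter $\lt$. Consider the graph on the variables in $T$ that are negative under $v$, in which $y$ and $y'$ are adjacent if $r(y,y',\varphi)\in T$ for some $\varphi$. Adjacency is symmetric. Let $C$ be the component of $x$, and let $h$ be the evaluation for $\Hl$ with value $-1$ on $C$ and $1$ on all other variables.

By induction, $h(\varphi)=1$ for every $\varphi\in T\setminus C$. This is clear for variables, $\top$ and conjunctions. For $\varphi_1\tr\varphi_2$, Fact~1 gives $\varphi_1\notin C$. For $r(\varphi_1,\varphi_2,\varphi_3,\varphi_4)$, either none or two of the first three arguments are negative under $v$, and in the latter case they are adjacent. So none or two of them lie in $C$. Thus $h$ is a model of $T$, whence $h(\chi_1)h(\chi_2)h(\chi_3)=1$. This forces $x'\in C$.

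Take a path $x=x_0,\dots,x_l=x'$, with formulas $\lambda_j=r(x_j,x_{j+1},\varphi_j)\in T$ for $0\leq j<l$. Put $\lambda_{-1}=r(\top,x_0,x_0)$, $\lambda_l=r(x_l,\top,x_l)$ and $x_{-1}=x_{l+1}=\top$. For every $v'\in V$ and $-1\leq j\leq l$, the triple in $\lambda_j$ has sign product $1$ and is not blocked, so
$$v'(\lambda_j)=[\mu(v'(x_j)),\,U(v'(x_j)),\,\mu(v'(x_{j+1}))].$$
The letters of $v(x_0),\dots,v(x_l)$ spell a word of $\ls\Sigma^*\lt=W$. Let $\lambda$ be the conjunction of $\lambda_0,\dots,\lambda_l$, in this order, bracketed as in a parse tree of that word. Put $\theta_v=\lambda_{-1}\wedge\lambda$. Under every $v'\in V$ the ends of consecutive segments match, so $v'(\theta_v)$ has the form $[0,U,0]$. Under $v$, the set computed at each node of the tree contains the nonterminal at that node. So $v(\lambda)$ is accepting, and hence so is $v(\theta_v)$. This proves Fact~2.

\medskip
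We now show by induction on $\chi$ that $T\vdash_\Hl\chi$ implies $\chi\in T$. If $\chi$ is a variable then it occurs in $\Gamma$, so it lies in $T$. The case $\top$ is trivial and the case $\bot$ is impossible. In the other cases the immediate subformulas $\chi_i$ follow from $T$ in $\Hl$, as $0$ is absorbing, and so they lie in $T$. Then $\chi_1\wedge\chi_2\in T$ at once. If $\chi=\chi_1\tr\chi_2$, then $\sg(v(\chi_1))=h_v(\chi_1)=1$ for all $v\in V$, so $\chi\in T$.

Let $\chi=r(\chi_1,\chi_2,\chi_3,\chi_4)$. Using $h_v$ again, the sign product of $(\chi_1,\chi_2,\chi_3)$ is $1$ under every $v\in V$. So $\chi\in T$ unless some $v\in V$ makes this triple blocked. Suppose that such evaluations exist. They have finitely many restrictions to the variables of $\Gamma$. Take a formula $\theta_v$ for each restriction, and let $\theta$ be the conjunction of these formulas. All values of $\theta$ on $V$ are segments. Since $\circ$ retains $S$, the value of $\theta$ is accepting whenever the triple is blocked. Hence the values of $r(\chi_1,\chi_2,\chi_3,\theta)$ on $V$ are all positive or $\star$, and $\star$ is one of them. This contradicts $(*)$.
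\end{proof}

\begin{proposition}\label{no}
If there is a word $w_0\cdots w_n$ as in Lemma~\ref{words}(ii), then $L_1+\rho\neq\Hl$.
\end{proposition}
\begin{proof}
Take distinct variables $x_i,y_i,z_i$ for $0\leq i\leq n$, and read the subscript $n+1$ as $0$. Let
$$\Gamma=\{r(y_i,y_{i+1},z_i) : 0\leq i\leq n\}\cup\{r(x_i,x_{i+1},z_i) : 0\leq i<n\}$$
and $\psi=r(x_n,x_0,z_n)$. Multiplying the equations expressed by $\Gamma$ in $\Hl$ gives $x_nx_0z_n=1$. So $\Gamma\vdash_\Hl\psi$.

We use two families of evaluations. For signs $\varepsilon,\eta_0,\dots,\eta_n\in\{-1,1\}$, let $h_{\varepsilon\eta}$ be the evaluation for $\Hl$ given by
$$x_i\mapsto\varepsilon\eta_i,\qquad y_i\mapsto\eta_i,\qquad z_i\mapsto\eta_i\eta_{i+1}.$$
Let $I=\{0,\dots,n,\infty\}$. For $\beta\in\{0,1\}^I$ with $\beta_0=1$ and $\beta_\infty=0$, let $v_\beta$ be the evaluation in $\A_1$ given by $x_i\mapsto(w_i,\beta_i)$. In both families all other variables have value $1$. Note that $v_\beta(x_0)=\star$, and that for distinct $i,j\in I$ some such $\beta$ has $\beta_i\neq\beta_j$.

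Let $T$ be the set of formulas designated by all these evaluations. It is a theory of $L_1$, since $L_1\subseteq\Hl$, and it is closed under subformulas. It contains $\Gamma$. It does not contain $\psi$, whose triple is blocked under $v_\beta$. It remains to show that $T$ is closed under $\rho$.

A \emph{route} from $i$ to $j$ is a sequence $i=i_0,\dots,i_l$ in $\{0,\dots,n\}$ whose consecutive terms differ by at most $1$, and such that $j=\infty$ or $|j-i_l|\leq1$. Its \emph{label} is $w_{i_0}\cdots w_{i_l}$. There are no routes from $\infty$. A route from $i$ to $j$ followed by a route from $j$ to $j'$ is a route from $i$ to $j'$. By hypothesis, no label lies in $W$.

\begin{description}
\item[Fact 3:] Every $\varphi\in T\setminus\{x_0,\dots,x_n\}$ satisfies one of the following:
\begin{itemize}
\item[(a)] $v_\beta(\varphi)$ is positive for all $\beta$, and equals $\iota$ for some $\beta$;
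\item[(b)] there are $i,j\in I$ and $U\subseteq N$ such that $v_\beta(\varphi)=[\beta_i,U,\beta_j]$ for all $\beta$, and each $X\in U$ derives the label of some route from $i$ to $j$.
\end{itemize}
\end{description}
\emph{Proof:} Observe that (b) forces $S\notin U$. We argue by induction on $\varphi$. The constant $\top$ and the variables other than the $x_i$ satisfy (b) with $i=j=\infty$ and $U=\emptyset$.

Let $\varphi=\varphi_1\tr\varphi_2$. Then $\varphi_1$ has value $1$ under every $h_{\varepsilon\eta}$, so it is none of the $x_i$. By induction it is positive under every $v_\beta$. Thus $v_\beta(\varphi)=1$ and (b) holds.

Let $\varphi=\varphi_1\wedge\varphi_2$. If a conjunct is some $x_i$ or satisfies (a), then $\varphi$ satisfies (a). Otherwise the conjuncts satisfy (b), with data $(i,U,j)$ and $(i',U',j')$. If $j\neq i'$, some $\beta$ has $\beta_j\neq\beta_{i'}$, and (a) holds. If $j=i'$, then $v_\beta(\varphi)=[\beta_i,U\circ U',\beta_{j'}]$ for all $\beta$. As $S\notin U\cup U'$, each member of $U\circ U'$ comes from a production $X\to YZ$, and (b) follows by concatenating routes.

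Let $\varphi=r(\varphi_1,\varphi_2,\varphi_3,\varphi_4)$. By induction, the arguments that are negative under $v_\beta$ are exactly those among the $x_i$. So, for any $\beta$, the triple is blocked iff both $x_0$ and $x_n$ are among $\varphi_1,\varphi_2,\varphi_3$. Also by induction, $v_\beta(\varphi_4)$ is not accepting for some $\beta$. Since $\varphi\in T$, the triple is therefore not blocked. Let $i$ and $j$ be given by $\varphi_1=x_i$ and $\varphi_2=x_j$, using $\infty$ for an argument which is not of this form. Then $v_\beta(\varphi)=[\beta_i,U,\beta_j]$, where $U=\emptyset$ if $i=\infty$, and otherwise $U$ consists of the $X$ with a production $X\to w_i$.

To obtain (b) with the one-term route $i$, we only need $|i-j|\leq1$ when $i,j\neq\infty$. In that case $h_{\varepsilon\eta}(\varphi_3)=\eta_i\eta_j$ for all choices of signs. On the other hand, $\varphi_3\in T$ is a variable or has constant value $1$. So, as a function of the signs, $h_{\varepsilon\eta}(\varphi_3)$ is one of the monomials $1$, $\varepsilon\eta_k$, $\eta_k$, $\eta_k\eta_{k+1}$. Distinct square-free monomials define distinct functions. Hence $|i-j|\leq1$ or $\{i,j\}=\{0,n\}$, and the latter is excluded because the triple is not blocked. This proves Fact~3.

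\medskip
Now let $\alpha_1(\chi)=\chi\tr\top\in T$. Then $\chi\in T$, and $\chi$ has value $1$ under every $h_{\varepsilon\eta}$, so it is none of the $x_i$. By Fact~3 it is positive under every $v_\beta$. Hence $\alpha_m(\chi)\in T$. So $T$ is a theory of $L_1+\rho$ containing $\Gamma$ but not $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The problem is in $\Pi^0_1$ by Corollary~\ref{decidable}. The matrices above are computable from a grammar for $\Lambda$, and they have all the stated properties. By Lemmas~\ref{words} and~\ref{least} and Propositions~\ref{yes} and~\ref{no}, $L_1$ is strongly maximal w.r.t.\ $L_2$ iff $\Lambda=\{\mathtt a,\mathtt b\}^*$.
\end{proof}

\begin{remark}
By Corollary~\ref{decidable}, the three-valued logic $\Hl$ cannot be replaced by a two-valued one. It also follows that $\Hl$ is not finitely axiomatizable; a three-element matrix with that property was given by Wro\'nski \cite{Wro}. In agreement with the same corollary, the logics $L_1$ built above have the same theorems as $\Hl$, namely the formulas containing neither variables nor $\bot$.
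\end{remark}

\section{Conclusions}\label{concl}

The sufficient condition for maximality of \cite{CEGG} has been replaced by an exact one, valid for all finite matrices, and the complexity of the problem has been determined. Under the hypotheses of \cite{CEGG}, strong maximality is equivalent to (C4) when the two logics have different theorems. When they have the same theorems, the strongly maximal pairs are not recursively enumerable, so no effectively verifiable sufficient condition can cover all of them.

Some questions remain open. We do not know the exact complexity of maximality and strong maximality w.r.t.\ a functionally complete presentation of {\sf CPL}. Nor do we know whether strong maximality becomes decidable for algebraizable finite matrix logics, where it is a covering problem for finitely generated quasivarieties.

\end{document}
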